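\documentclass[11pt]{amsproc}

\usepackage{a4wide}
\usepackage{setspace}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of bounded normal generation]{A short proof of bounded normal generation for the Calkin algebra and type III factors}
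\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspacing

\begin{abstract}
Dowerk and Thom estimated, in terms of the essential norm, how many conjugates of a unitary and its inverse are needed to express another unitary. They treated operators on Hilbert space, the Calkin algebra and type III factors. We obtain all three estimates from one elementary argument, which consists of three commutators and an Eilenberg swindle. It gives smaller constants and removes the Hilbert-Schmidt closure from their theorem on Hilbert space.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

For an element $g$ of a group $G$, write $g^G$ and $g^{-G}$ for the conjugacy classes of $g$ and $g^{-1}$. A \emph{normal generation function} for $G$ is a map $f\colon G\setminus\{1\}\to\mathbb R$ such that
$$G=(g^G\cup g^{-G})^k\quad\mbox{for all $g\neq 1$ and all integers $k\geq f(g)$.}$$
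Groups admitting such a function are said to have the bounded normal generation property (BNG). One calls $f$ \emph{optimal} if it cannot be improved by more than a constant factor.

Liebeck and Shalev \cite{LS} found an optimal function for the non-abelian finite simple groups. Explicit functions were given by Nikolov and Segal \cite{NS} for compact connected simple Lie groups, and by Dowerk and Thom \cite{DT1} for projective unitary groups of finite factors. For infinite algebras, the qualitative theory goes back to Kadison \cite{Kad}, de la Harpe \cite{dlH}, and Fong and Sourour \cite{FS}. The quantitative theory, which is the subject of this note, is due to Dowerk and Thom \cite{DT2}. Later, Chand and Robert \cite[Corollary 7.2]{CR} used Lie theoretic methods to prove (BNG) for $\rU_0(A)/S^1$, where $A$ is any unital simple purely infinite $C^*$-algebra. That result is more general, but it does not specify a normal generation function.

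Unless stated otherwise, $(\cM,\cK)$ denotes one of the following pairs:
\begin{itemize}
\item $\cM=\cB(\ell^2\bbN)$ and $\cK$ is the ideal of compact operators;
\item $\cM$ is a countably decomposable type III factor and $\cK=0$.
\end{itemize}
In both cases a projection $p$ lies outside $\cK$ if and only if it is Murray-von Neumann equivalent to $1$, written $p\sim1$. The essential norm and the essential spectrum of $x\in\cM$ are the norm and the spectrum of its image in $\cM/\cK$. On $\rU(\cM)$ and on $\PU(\cM)\coloneqq\rU(\cM)/S^1$ we use the length functions
$$\ell(u)\coloneqq\min_{\lambda\in S^1}\norm{1-\lambda u},\qquad \ell_{\ess}(u)\coloneqq\min_{\lambda\in S^1}\norm{1-\lambda u}_{\ess}.$$

\begin{thm}\label{thm_main}
Let $G=\PU(\cM)$, let $u,v\in G$ and let $m$ be a positive integer. If $\ell(u)\leq m\ell_{\ess}(v)$, then
$$u\in(v^Gv^{-G})^{12m}\subseteq(v^G\cup v^{-G})^{24m}.$$
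Moreover, if $\ell_{\ess}(v)>0$, then $G=(v^G\cup v^{-G})^k$ for every integer $k\geq48/\ell_{\ess}(v)$.
\end{thm}

As $1\in v^Gv^{-G}$, the exponent $24m$ may be replaced by any larger even number. Thus Theorem \ref{thm_main} contains \cite[Theorem 1.1]{DT2}. There $\cM=\cB(\ell^2\bbN)$, the exponent is $128m$, and the conclusion holds up to a small Hilbert-Schmidt perturbation unless $u$ and $v$ are diagonalizable.

The other two theorems of \cite{DT2} follow quickly. Let $\cC$ be the Calkin algebra and let $\PU_0(\cC)$ be the identity component of its projective unitary group.

\begin{thm}\label{thm_calkin}
Let $G=\PU_0(\cC)$, let $u,v\in G$ and let $m$ be a positive integer. If $\ell_{\ess}(u)\leq m\ell_{\ess}(v)$, then
$$u\in(v^G\cup v^{-G})^{24m}.$$
The group $G$ has property {\rm (BNG)}, and $f(v)\coloneqq48/\ell_{\ess}(v)$ is an optimal normal generation function.
\end{thm}

\begin{thm}\label{thm_III}
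Let $\cM$ be an arbitrary type {\rm III} factor. Then $\PU(\cM)$ has property {\rm (BNG)} if and only if $\cM$ is countably decomposable. In that case $f(v)\coloneqq48/\ell(v)$ is an optimal normal generation function.
\end{thm}

The corresponding bounds in \cite[Theorems 1.2 and 1.3]{DT2} are $32m$, $64/\ell_{\ess}(v)$ and $2048/\ell(v)$. Countable decomposability is not assumed in the statement of \cite[Theorem 1.3]{DT2}, but it is needed, since otherwise the group is not simple. Remark \ref{rem_large} gives the estimate that holds for all type III factors.

For Hilbert space, the proof in \cite{DT2} first makes $u$ and $v$ diagonal by means of Voiculescu's perturbation theorem \cite{V}. It then rearranges the eigenvalues of $u$ so as to control their partial products, with a separate argument for compact perturbations of scalars. Type III factors require a second proof, based on lemmas from \cite{DT1} and on Fillmore's theorem about products of symmetries \cite{F}. None of this is used here. We need only the spectral theorem and the basic comparison theory of projections.

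The idea is as follows. Put $T(z)=\diag(z,z^*,1)$. A suitable commutator of $v$ has the form $T(w)$, and a computation with $2\times 2$ matrices leads from $T(w)$ to $T(z)$ whenever $z$ commutes with $w$ and is closer to $1$. We use this computation \emph{twice, passing through a scalar}. Since a scalar commutes with everything, nothing has to be diagonalized. Finally, $u$ is a product of three conjugates of $T(u\oplus u\oplus\cdots)$, and repeating $u$ does not change its distance from $1$.

The separate ingredients have precedents. Lemma \ref{lem_comm} is a commutator variant of the $\mathrm{SU}(2)$ lemma of Nikolov and Segal, see \cite[Lemma 2.1]{DT2}. Matrices over an abelian von Neumann algebra and commutators with a permutation both occur in \cite[Section 3]{DT2}. Factorizations into elements $T(z)$ go back to the work of Broise \cite{B} on II$_1$ factors, see \cite[Theorem 3.1]{DT1}. Lemma \ref{lem_half} is the classical halving lemma behind \cite{HK} and \cite{F}. Lemma \ref{lem_swindle} is a form of the Eilenberg swindle; see \cite[Section 3]{S} for references on its use in linear groups. All three lemmas are proved below.

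It remains to fix some notation. Let $U\coloneqq\rU(\cM)$ and write $x\approx y$ for conjugacy in $U$. For each non-empty, at most countable index set, fix isometries $s_i\in\cM$ with $\sum_is_is_i^*=1$, and put
$$\textstyle\bigoplus_ix_i\coloneqq\sum_is_ix_is_i^*\in U\qquad\mbox{for }x_i\in U,$$
where the sums converge strongly. A different choice $(t_i)$ of isometries conjugates the result by the unitary $\sum_it_is_i^*$. So, up to conjugacy, summands may be reordered, regrouped and replaced by conjugates. Likewise, if $u\in U$ commutes with the projections $t_it_i^*$, then $u\approx\bigoplus_it_i^*ut_i$. The isomorphism $(x_{ij})\mapsto\sum_{i,j}s_ix_{ij}s_j^*$ from $M_n(\cM)$ onto $\cM$ identifies $\diag(x_1,\ldots,x_n)$ with $x_1\oplus\cdots\oplus x_n$. We set
$$T(z)\coloneqq z\oplus z^*\oplus1,\qquad z^\infty\coloneqq z\oplus z\oplus\cdots,\qquad S(v)\coloneqq v^Uv^{-U}.$$
The set $S(v)$ contains all commutators $[v,g]=vgv^{-1}g^{-1}$ and is closed under conjugation and inversion. Therefore
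\begin{equation}\label{eq_double}
x\in S(v)^n\quad\mbox{implies}\quad S(x)\subseteq S(v)^{2n}.
\end{equation}

\section{Generation for unitary operators in infinite factors}\label{sec_gen}

We begin with the matrix computation.

\begin{lem}\label{lem_comm}
Let $a,b,z\in U$ commute with each other. Assume that $a-b$ is invertible and that $\abs{1-z}\leq\abs{a-b}$. Then $T(z)\in S(a\oplus b\oplus c)$ for every $c\in U$.
\end{lem}
\begin{proof}
Let $\cA$ be the abelian von Neumann algebra generated by $a,b,z$. Put $w\coloneqq ab^*$, $s\coloneqq\abs{1-z}\abs{a-b}^{-1}$ and $r\coloneqq(1-s^2)^{1/2}$. In $M_2(\cA)$ consider the unitaries
$$g\coloneqq\left[\begin{pmatrix}a&0\\0&b\end{pmatrix},\begin{pmatrix}r&s\\-s&r\end{pmatrix}\right]=\begin{pmatrix}r^2+s^2w&rs(w-1)\\rs(1-w^*)&r^2+s^2w^*\end{pmatrix},\qquad d\coloneqq\begin{pmatrix}z&0\\0&z^*\end{pmatrix}.$$
The $3\times3$ matrix $\diag(g,1)$ is a commutator of $\diag(a,b,c)$ with a unitary, so it suffices to show that $g$ and $d$ are unitarily conjugate. We have $g+g^*=d+d^*$, because
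$$2r^2+s^2(w+w^*)=2-s^2\abs{a-b}^2=2-\abs{1-z}^2=z+z^*.$$

Now we argue as for two unit quaternions with the same real part. The element $x\coloneqq g-d^*=d-g^*$ satisfies
$$gx=gd-1=xd.$$
It has the form $\left(\begin{smallmatrix}\alpha&\beta\\-\beta^*&\alpha^*\end{smallmatrix}\right)$, so $x^*x=xx^*$ is central in $M_2(\cA)$. Hence, in the polar decomposition $x=y\abs{x}$, the projection $e\coloneqq y^*y=yy^*$ is central and $gy=yd$. Since $(1-e)g=(1-e)d^*$, the unitary $y+(1-e)\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ conjugates $d$ to $g$.
\end{proof}

The next two lemmas express an arbitrary unitary through elements of the form $T(z)$.

\begin{lem}\label{lem_half}
Every $u\in U$ commutes with a projection $p\in\cM$ such that $p\sim1-p\sim1$.
\end{lem}
\begin{proof}
Since $\cM$ is infinite-dimensional, so is any maximal abelian $*$-subalgebra containing $u$. Hence $u$ commutes with an infinite sequence of pairwise orthogonal non-zero projections $p_n$. For $p\coloneqq\sum_np_{2n}$, neither $p$ nor $1-p$ lies in $\cK$.
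\end{proof}

\begin{lem}\label{lem_swindle}
Every $u\in U$ is a product of three conjugates of $T(u^\infty)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem_half} we have $u\approx x\oplus y$ with $x,y\in U$. Then
$$t\coloneqq T(u^\infty)\approx x^\infty\oplus y^\infty\oplus(x^*)^\infty\oplus(y^*)^\infty\oplus1^\infty.$$
Reordering summands shows that each of the three factors in
$$x\oplus y=(x\oplus t)\,(t^*\oplus t^*)\,(t\oplus y)$$
is conjugate to $t$.
\end{proof}

All upper bounds stated in the introduction come from the following proposition.

\begin{prop}\label{prop_main}
Let $v\in U$ and let $\theta\in(0,\pi/2]$ satisfy $\theta<2\ell_{\ess}(v)$. If $m$ is a positive integer and $h\in\cM$ is self-adjoint with $\norm{h}\leq2m\theta$, then $e^{\ii h}\in S(v)^{12m}$.
\end{prop}
\begin{proof}
Put $\zeta\coloneqq e^{\ii\theta}$. The essential spectrum of $v$ contains two points $\lambda,\mu$ at angular distance greater than $\theta$. Otherwise, as $\theta\leq\pi/2$, it would lie in an arc of length $\theta$, which would give $\ell_{\ess}(v)\leq\theta/2$. Define $\eps>0$ by $\abs{\lambda-\mu}=\abs{1-\zeta}+2\eps$.

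Let $p$ and $q$ be the spectral projections of $v$ for the open discs of radius $\eps$ around $\lambda$ and $\mu$. They are orthogonal and lie outside $\cK$, so $p\sim q\sim1$. Using Lemma \ref{lem_half} for $vp$ in $p\cM p\cong\cM$, replace $p$ by one of its halves. Then also $1-p-q\sim1$, and hence
$$v\approx a\oplus b\oplus c\qquad\mbox{with}\qquad\norm{a-\lambda}\leq\eps,\quad\norm{b-\mu}\leq\eps.$$

Let $w\coloneqq ab^*$. The commutator of $a\oplus b\oplus c$ with the flip of the first two summands is $ab^*\oplus ba^*\oplus1$. Thus
$$T(w)\in S(v).$$
From $\norm{w-\lambda\overline{\mu}}\leq2\eps$ we get $\abs{w-1}\geq\abs{\lambda-\mu}-2\eps=\abs{1-\zeta}>0$. So Lemma \ref{lem_comm} applies to the commuting triple $(w,1,\zeta)$. Since $w\oplus1\oplus w^*\approx T(w)$, it gives, together with \eqref{eq_double},
$$T(\zeta)\in S(T(w))\subseteq S(v)^2.$$
Let $u\coloneqq e^{\ii h/m}$. As $\norm{h/m}\leq2\theta\leq\pi$, we have $\norm{1-u^\infty}=\norm{1-u}\leq2\sin\theta=\abs{\zeta-\overline{\zeta}}$. So Lemma \ref{lem_comm} also applies to the commuting triple $(\zeta,\overline{\zeta},u^\infty)$, and gives
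$$T(u^\infty)\in S(T(\zeta))\subseteq S(v)^4.$$
By Lemma \ref{lem_swindle} we conclude that $u\in S(v)^{12}$, and so $e^{\ii h}=u^m\in S(v)^{12m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $L\coloneqq\ell_{\ess}(v)\in[0,2]$. If $L=0$, then the hypothesis forces $u=1\in v^Gv^{-G}$. So assume that $L>0$ and lift $v$ to $U$. By Borel functional calculus, every element of $U$ has the form $e^{\ii h}$ with $h=h^*$ and $\norm{h}\leq\pi$.

For the first claim, choose such a lift of $u$ with $\norm{1-e^{\ii h}}=\ell(u)$. Since $\abs{t}\leq\frac{\pi}{2}\abs{1-e^{\ii t}}$ on $[-\pi,\pi]$, we have $\norm{h}\leq\pi mL/2$. Now apply Proposition \ref{prop_main} with $\theta\coloneqq\pi L/4$.

For the second claim, let $n\coloneqq\lfloor2/L\rfloor\geq 1$ and $\theta\coloneqq\pi/(2n)$. Then $n>1/L$, so that $\theta<2L$, and $2n\theta=\pi$. Proposition \ref{prop_main} yields $U=S(v)^{12n}$. Thus $G=(v^G\cup v^{-G})^k$ for $k=24n\leq48/L$, and hence for all larger $k$.
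\end{proof}

\section{Bounded normal generation for the Calkin algebra and type III factors}

Optimality follows in both cases from the usual length function argument, cf.\ \cite[Section 2]{DT1}. The function $\ell_{\ess}$ is subadditive and invariant under conjugation and inversion, and it takes the value $\sqrt2$ at $1\oplus(-1)$. So for $G=\PU(\cM)$ or $G=\PU_0(\cC)$,
\begin{equation}\label{eq_lower}
G=(v^G\cup v^{-G})^k\quad\mbox{implies}\quad k\,\ell_{\ess}(v)\geq\sqrt2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_calkin}]
The group $\rU(\ell^2\bbN)$ is norm connected, and $\rU_0(\cC)$ is generated by exponentials, which lift. So the quotient map induces a surjective homomorphism $\PU(\ell^2\bbN)\to G$, and it preserves $\ell_{\ess}$. The claims about $f$ now follow from Theorem \ref{thm_main} and \eqref{eq_lower}.

The first claim also follows from Theorem \ref{thm_main}, once we find a lift $u'$ of $u$ with $\ell(u')\leq\ell_{\ess}(u)$. Choose a lift $e^{\ii h}$ with $h=h^*$, $\norm{h}\leq\pi$ and $\norm{1-e^{\ii h}}_{\ess}=\ell_{\ess}(u)$. Define $\rho\in[0,\pi]$ by $\abs{1-e^{\ii\rho}}=\ell_{\ess}(u)$. The essential spectrum of $h$ lies in $[-\rho,\rho]$, so $h-\varphi(h)$ is compact for $\varphi(t)\coloneqq\max\{-\rho,\min\{t,\rho\}\}$. Hence $u'\coloneqq e^{\ii\varphi(h)}$ is as required.
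\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_III}]
If $\cM$ is countably decomposable, then $\ell_{\ess}=\ell$, and the assertion follows from Theorem \ref{thm_main} and \eqref{eq_lower}.

Suppose that $\cM$ is not countably decomposable. Let $N$ be the set of unitaries $u$ for which the support projection of $1-u$ is countably decomposable. Countable joins of countably decomposable projections are countably decomposable, so $N$ is a normal subgroup of $\rU(\cM)$. It contains the non-scalar element $1-2p$, where $p$ is the support of any normal state. It contains no scalar multiple of $1-2q$ if $q\sim1-q\sim1$. Thus $\PU(\cM)$ is not simple, and in particular it does not have property (BNG).
\end{proof}

\begin{rem}\label{rem_large}
Theorem \ref{thm_main} remains true for a type III factor $\cM$ that is not countably decomposable, provided that $\cK$ is taken to be its largest proper ideal. The projections outside this ideal are again exactly those equivalent to $1$, see \cite[Section 6.8]{KR}. So only the proof of Lemma \ref{lem_half} has to be changed, as follows.

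Every non-zero projection commuting with $u$ dominates a non-zero countably decomposable projection $q$. It then dominates $\bigvee_{n\in\mathbb Z}u^nqu^{-n}$, which is countably decomposable and commutes with $u$. By Zorn's lemma, $1=\sum_{i\in I}q_i$ for non-zero countably decomposable projections $q_i$ that commute with $u$. The set $I$ is uncountable, and the $q_i$ are mutually equivalent because $\cM$ is a type III factor. Choose $J\subseteq I$ with $\abs{J}=\abs{I\setminus J}=\abs{I}$ and put $p\coloneqq\sum_{i\in J}q_i$. Then $p\sim1-p\sim1$.
\end{rem}

\end{document}
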